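\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathscr H}
\newcommand{\ov}{\overline}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[O'Grady's theorems via Clifford multiplication]{O'Grady's theorems on hyperk\"ahler manifolds of Kummer type via Clifford multiplication}
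\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a hyperk\"ahler (HK) manifold of Kummer type, i.e.~a deformation of the generalized Kummer variety $K_n(A)$ of an abelian surface $A$, of dimension $2n\ge 4$. Since $b_3(X)=8$ and $H^{3,0}(X)=0$, the intermediate Jacobian $J^3(X)$ is a compact torus of dimension $4$. O'Grady~\cite{OG} showed how to recover this torus from $H^2(X)$. For projective $X$ he proved that it is an abelian variety of Weil type, and that its fourth power is isogenous to the Kuga--Satake variety. His proofs rest on the determination of $H^3(K_n(A);\ZZ)$, on long computations in the Lehn--Sorger model for the cohomology of Hilbert schemes, and on a case by case analysis of the resulting formulae.

Other routes to parts of these results are known. Markman~\cite{Mar} uses monodromy operators coming from derived equivalences of abelian surfaces, together with triality. Van Geemen~\cite{vG22} simplified the linear algebra of the resulting tori, relying on~\cite{OG,Mar} for the link with $X$. That $H^3(X)$ is a spin representation is also known from the theory of the Looijenga--Lunts--Verbitsky algebra, see~\cite{LL,GKLR}. The shortest approach known to us is Voisin's~\cite{Voi}. She deduces Item~(1) of Theorem~\ref{thm:first} below, for every HK manifold with $b_3\neq0$, from hard Lefschetz, the generic Mumford--Tate group, and the decomposition of $\mathrm{Sym}^{2n-3}H^2(X)$ under the orthogonal group. The Weil and Kuga--Satake properties for very general projective $X$ then follow from a universality theorem of Charles and from the structure of Kuga--Satake varieties in rank $6$~\cite{vG00,Lom}. The quadric, the spinors and the discrete invariants which appear below are not treated in~\cite{Voi}.

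We will prove all three main theorems of~\cite{OG} from one identity. For $x\in H^2(X)$, cup product gives an alternating form $\omega_x$ on $H^3(X)$, depending linearly on $x$. By looking at Hodge types we show that there is a rational symmetric form $B$ on $H^3(X)$ such that
\begin{equation}\label{key}
\omega_x(a,b)=B(c(x)a,b),\qquad c(x)^2=-2(n+1)q(x)\Id,
\end{equation}
where $q$ is the Beauville--Bogomolov--Fujiki (BBF) form. O'Grady's quadric is then the zero locus of $B$, the space $H^{2,1}(X)$ is the kernel of $c(\sigma)$ for $\sigma$ the symplectic form, and the Weil endomorphism is $c(h)$ for $h$ the polarization. No product of odd classes on $K_n(A)$ is computed. We use neither Mumford--Tate groups, the Looijenga--Lunts--Verbitsky algebra, universality, triality, nor surjectivity of the period map.

Several ideas are borrowed. The use of hard Lefschetz together with $H^{3,0}(X)=0$ is Voisin's; we replace her representation theory by a divisibility argument of the kind used for even classes in~\cite{Fuj,Bog}. The eigenspace argument which gives~\eqref{square} is the one of Soldatenkov and Verbitsky for $k$-symplectic structures~\cite[Proposition~2.11]{SV}. The action of $\SL_4(\ZZ)$ in Section~\ref{sec:spin} was already exploited in~\cite{OG}, and a polarization is built from a symmetric form and a Weil endomorphism in~\cite{Mar}.

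\subsection{Main results}
Set $\delta:=2(n+1)$. The inverse of $q$ defines, by cup product, a class $q^\vee\in H^4(X;\QQ)$ of type $(2,2)$. The class $\ov q:=\delta q^\vee$ is integral, see~\eqref{lattice}. Define $\phi\colon\ext^2H^3(X)\to H^2(X)^\vee$ and the forms $\omega_x$ by
\begin{equation}\label{omega}
\langle\phi(a\wedge b),x\rangle=\omega_x(a,b):=\int_X a\,b\,\ov q^{\,n-2}\,x .
\end{equation}
The three results below are Theorems~1.1, 1.3 and~1.5 of~\cite{OG}.

\begin{thm}\label{thm:first}
For every HK manifold $X$ of Kummer type the following hold.
\begin{enumerate}
\item $\phi$ is onto, and its transpose embeds $H^2(X)$ in $\ext^2H^1(J^3(X))$ as an integral Hodge structure.
\item The points $[\gamma]\in\PP(H^3(X))$ with $\phi(\gamma\wedge H^3(X))\neq H^2(X)^\vee$ form a smooth quadric hypersurface ${\bf Q}(X)$.
\item $\PP(H^{2,1}(X))$ is a maximal linear subspace of ${\bf Q}(X)$.
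\end{enumerate}
\end{thm}

The maximal linear subspaces of ${\bf Q}(X)$ form two families. The one containing $\PP(H^{2,1}(X))$ is a quadric ${\bf Q}^+(X)\subset\PP(S^+(X))$, where $S^+(X)$ is an $8$-dimensional space of half-spinors. This space has an integral structure, and ${\bf Q}^+(X)$ has a unimodular equation ${\bf q}^+_X$, unique up to sign. These assertions are justified in Subsections~\ref{subsec:lattice} and~\ref{subsec:spinors}.

\begin{thm}\label{thm:second}
For every HK manifold $X$ of Kummer type there are a hyperplane $T^+(X)\subset S^+(X)$ defined over $\ZZ$, and an isomorphism $\iota\colon H^2(X)^\vee\to T^+(X)$ defined over $\QQ$, with the following properties.
\begin{enumerate}
\item Let $\Gamma\subset H^3(X)$ be a subspace of dimension $4$. Then $\phi(\ext^2\Gamma)$ is a line if and only if $\PP(\Gamma)$ is the subspace of ${\bf Q}(X)$ given by a point $[s]\in\PP(T^+(X))\cap{\bf Q}^+(X)$. In that case $\iota(\phi(\ext^2\Gamma))=\CC s$.
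\item Up to sign, $\iota$ commutes with parallel transport. For one choice of the sign of ${\bf q}^+_X$, the form $\iota^*{\bf q}^+_X$ is the dual of the BBF form.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:third}
Let $L$ be an ample line bundle on a HK manifold $X$ of Kummer type of dimension $2n$. Let $\Theta_L$ be the induced polarization of $J^3(X)$, and let $\KK:=\QQ(\sqrt{-2(n+1)q(L)})$.
\begin{enumerate}
\item $(J^3(X),\Theta_L)$ is of Weil type, with field $\KK$ and trivial determinant.
\item Every polarized abelian fourfold of Weil type with field $\KK$ and trivial determinant is isogenous to $(J^3(X_t),\Theta_{L_t})$ for some deformation $(X_t,L_t)$ of $(X,L)$. The deformation may be chosen arbitrarily small.
\item The Kuga--Satake variety $\KS(X,L)$ is isogenous to $J^3(X)^4$.
\end{enumerate}
\end{thm}

The computations in~\cite{OG} also yield a geometric basis of $H^3(K_n(A);\ZZ)/\Tors$ and the integral equation of $T^+(X)$. These are used there to reprove Mongardi's restriction on monodromy, and to find the elementary divisors of $\Theta_L$ for $n=2$. They are not needed for the three theorems, and we do not recover them.

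\subsection{Organization of the paper}
In Section~\ref{sec:cliff} we establish~\eqref{key} and deduce Theorem~\ref{thm:first}. Section~\ref{sec:spin} contains the proof of Theorem~\ref{thm:second}, and Section~\ref{sec:weil} that of Theorem~\ref{thm:third}. These two sections are independent, except for Proposition~\ref{prp:line}.

\subsection{Conventions}
Cohomology has complex coefficients unless others are shown. We let $V:=H^2(X;\QQ)$ and $W:=H^3(X;\QQ)$. We write $q(x)=(x,x)$, and we identify $V^\vee$ with $V$ by means of $(\,,)$; the dual BBF form then becomes $q$.

We take the following facts from~\cite{Bea}. One has $H^{3,0}(X)=0$. The form $q$ is non degenerate, flat in families, and positive on K\"ahler classes. If $\sigma$ spans $H^{2,0}(X)$, then $q(\sigma)=0$, $(\sigma,\ov\sigma)>0$ and $H^{1,1}(X)=\{\sigma,\ov\sigma\}^\perp$. The period map is a local isomorphism from $\Def(X)$ to the quadric $\{q=0\}\subset\PP(V_\CC)$ (local Torelli).

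Outside Section~\ref{sec:spin}, the Kummer type hypothesis is used only through the equality $\dim W=8$, see~\cite{Got}, and the standard isometry
\begin{equation}\label{lattice}
H^2(X;\ZZ)\cong U^{\oplus3}\oplus\langle-\delta\rangle ,
\end{equation}
where $U$ is the hyperbolic plane. Thus $\dim V=7$ and $\det q=\delta$.

We recall that the Clifford algebra of a non degenerate quadratic space of dimension $2k$ is central simple of dimension $4^k$~\cite[Ch.~II]{Che}. Over $\CC$ it is therefore the algebra of $2^k\times2^k$ matrices.

\section{The third cohomology and its Clifford multiplication}\label{sec:cliff}

\subsection{A Fujiki relation in degree $3$}

\begin{lmm}\label{lmm:types}
Let $\sigma\in V_\CC$ be isotropic. Then $\sigma^n\smile H^3(X)=0$, and $\omega_\sigma$ has rank at most $4$. If $\sigma\in H^{2,0}(X)$, then $H^{2,1}(X)\subset\ker\omega_\sigma$.
\end{lmm}
\begin{proof}
Suppose that $\sigma\in H^{2,0}(X)$, and let $a\in H^{2,1}(X)$, $b\in H^3(X)=F^1H^3(X)$. Both $\sigma^nb$ and $a\,b\,\ov q^{\,n-2}\sigma$ lie in $F^{2n+1}H^*(X)=0$. This proves the lemma for such a $\sigma$. The same argument applies to the small deformations of $X$. By local Torelli, the first two assertions therefore hold on a non empty open subset of the irreducible quadric $\{q=0\}$. They are Zariski closed conditions, so they hold on the whole quadric.
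\end{proof}

\begin{prp}\label{prp:fujiki}
There is a rational number $\kappa>0$ such that
\begin{equation}\label{fujiki}
\int_X a\,b\,x^{2n-3}=\kappa\, q(x)^{n-2}\,\omega_x(a,b)\qquad\forall a,b\in W_\CC,\ x\in V_\CC .
\end{equation}
In particular $\omega_x$ is non degenerate if $x$ is a K\"ahler class.
\end{prp}
\begin{proof}
Fix $a,b$, and let $p(x)$ be the left hand side. A derivative of $p$ of order $k\le n-3$, evaluated at $\sigma$, is the integral of a multiple of $\sigma^{2n-3-k}b$, and hence of $\sigma^nb$. It vanishes for isotropic $\sigma$ by Lemma~\ref{lmm:types}. Thus $q^{n-2}$ divides $p$, i.e.~$p=q^{n-2}\ell$ with $\ell$ linear.

Let $\Delta:=\sum\partial_{f_i}^2$, where $f_1,\ldots,f_7$ is an orthonormal basis of $V_\CC$. We have $q^\vee=\sum f_i^2$ and $\Delta(q^k\ell)=2k(2k+7)q^{k-1}\ell$. Applying $\Delta^{n-2}$ to $p=q^{n-2}\ell$ gives
\[
\frac{(2n-3)!}{\delta^{n-2}}\,\omega_x(a,b)=\ell(x)\prod_{k=1}^{n-2}2k(2k+7).
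\]
This proves~\eqref{fujiki}. The last assertion follows from hard Lefschetz.
\end{proof}

\begin{rmk}
For rational $x$ of positive square, the proportionality of the two pairings in~\eqref{fujiki} is obtained in~\cite[\S5.3]{OG}, as a by-product of the proof of Theorem~\ref{thm:third}.
\end{rmk}

\subsection{The symmetric form}

\begin{prp}\label{prp:cliff}
There exist a non degenerate symmetric form $B\colon W\times W\to\QQ$ and a linear map $c\colon V\to\End(W)$ such that, for all $x\in V$ and $a,b\in W$,
\begin{equation}\label{cliff}
\omega_x(a,b)=B(c(x)a,b),\qquad c(x)^2=-\delta\, q(x)\Id .
\end{equation}
\end{prp}
\begin{proof}
Choose $h\in V$ close to a K\"ahler class, so that $q(h)\ne0$ and $\omega_h$ is non degenerate. For $x\in V_\CC$ define $R_x\in\End(W_\CC)$ by $\omega_x(a,b)=\omega_h(R_xa,b)$. Then $R_h=\Id$, and $R_x$ is self-adjoint for $\omega_h$ because both forms are alternating. We claim that
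\begin{equation}\label{square}
R_x^2=-\frac{q(x)}{q(h)}\Id\qquad\forall x\in h^\perp .
\end{equation}
By continuity we may assume that $q(x)\neq0$. Let $\lambda^2=-q(x)/q(h)$. The vectors $x\pm\lambda h$ are isotropic, so the operators $R_x\pm\lambda$ have kernels of dimension at least $4$ by Lemma~\ref{lmm:types}. Since $\lambda\neq0$, these two kernels span $W_\CC$, and~\eqref{square} follows.

Let $e_1,\ldots,e_6$ be a rational orthogonal basis of $h^\perp$, and let $P:=R_{e_1}\cdots R_{e_6}$. The $R_{e_i}$ anticommute by~\eqref{square}. Hence $P$ anticommutes with $R_x$ for $x\in h^\perp$, and reversing the six factors changes the sign of $P$. It follows that $P$ is skew-adjoint for $\omega_h$, and that
\[
P^2=-q(h)^{-6}q(e_1)\cdots q(e_6)\Id .
\]
By~\eqref{lattice}, $q(h)q(e_1)\cdots q(e_6)$ is $\delta$ times a non zero square. After multiplying $P$ by a rational number, we therefore have $P^2=-\delta q(h)\Id$. Set
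\[
B(a,b):=\omega_h(P^{-1}a,b),\qquad c(x):=PR_x .
\]
The form $B$ is symmetric because $P$ is skew-adjoint, and the first equation in~\eqref{cliff} holds by definition. For $x\in h^\perp$ and $t\in\QQ$,
\[
c(x+th)^2=P^2(t-R_x)(t+R_x)=-\delta\bigl(t^2q(h)+q(x)\bigr)\Id ,
\]
which is the second equation.
\end{proof}

By~\eqref{cliff}, each $c(x)$ is skew-adjoint for $B$, and $c(x),c(y)$ anticommute if $x\perp y$. Moreover
\begin{equation}\label{compo}
B(c(x)a,c(x)b)=\delta q(x)B(a,b),\qquad B(c(x)a,c(y)a)=\delta\,(x,y)B(a,a),
\end{equation}
the second equation being a polarization of the first. For a non zero isotropic $\sigma\in V_\CC$ we let
\[
\Gamma_\sigma:=\ker c(\sigma)=\ker\omega_\sigma\subset W_\CC .
\]

\begin{lmm}\label{lmm:kernel}
\begin{enumerate}
\item A vector $\gamma\in W_\CC$ is $B$-isotropic if and only if $c(x)\gamma=0$ for some non zero $x\in V_\CC$.
\item $\Gamma_\sigma$ is a $B$-isotropic subspace of dimension $4$, and it is stable under $c(\sigma^\perp)$.
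\item If $\sigma$ spans $H^{2,0}(X)$, then $\Gamma_\sigma=H^{2,1}(X)$.
\end{enumerate}
\end{lmm}
\begin{proof}
If $B(\gamma,\gamma)\neq0$, the map $x\mapsto c(x)\gamma$ is injective by~\eqref{compo}. If $B(\gamma,\gamma)=0$, its image is isotropic, hence of dimension at most $4<7$. This proves Item~(1). It follows that $\Gamma_\sigma$ is isotropic, so that $\dim\Gamma_\sigma\le4$. Equality holds because $c(\sigma)^2=0$. If $x\perp\sigma$, then $c(x)$ anticommutes with $c(\sigma)$ and preserves its kernel. This proves Item~(2), and Item~(3) follows from it and Lemma~\ref{lmm:types}.
\end{proof}

\subsection{Proof of the first main result}
If $\omega_x=0$, then $c(x)=0$, and hence $x=0$ by~\eqref{compo}. Thus the transpose $x\mapsto\omega_x$ of $\phi$ is injective, and $\phi$ is onto. The transpose is a morphism of integral Hodge structures, because $H_1(J^3(X);\ZZ)=H^3(X;\ZZ)/\Tors$ and $\ov q$ is an integral Hodge class. This proves Item~(1) of Theorem~\ref{thm:first}.

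The annihilator of $\phi(\gamma\wedge H^3(X))$ is $\{x\mid c(x)\gamma=0\}$. Hence Lemma~\ref{lmm:kernel} shows that ${\bf Q}(X)$ is the smooth quadric $\{B(\gamma,\gamma)=0\}$, and that $\PP(H^{2,1}(X))$ is a maximal linear subspace of it.\qed

\begin{rmk}\label{rmk:unique}
The quadric ${\bf Q}(X)$ determines $B$ up to a scalar, and then~\eqref{cliff} determines $(B,c)$ up to a common sign. Since $\phi$ and $q$ are flat, parallel transport preserves $B$ up to sign.
\end{rmk}

\section{From $H^2(X)$ to half-spinors}\label{sec:spin}

\subsection{Subspaces mapped to a line}

\begin{prp}\label{prp:line}
Let $\Gamma\subset W_\CC$ be a subspace of dimension $4$, and let $0\neq\sigma\in V_\CC$. Then $\phi(\ext^2\Gamma)=\CC\sigma$ if and only if $q(\sigma)=0$ and $\Gamma=\Gamma_\sigma$.
\end{prp}
\begin{proof}
By~\eqref{cliff}, a vector $x$ is orthogonal to $\phi(\ext^2\Gamma)$ if and only if $c(x)\Gamma\subset\Gamma^\perp$. We will also use the following consequence of the structure of Clifford algebras.
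\begin{itemize}
\item[$(*)$] If $V'\subset V_\CC$ is non degenerate of dimension $2k$, then the dimension of every $c(V')$-stable subspace of $W_\CC$ is divisible by $2^k$.
\end{itemize}
Suppose that $q(\sigma)=0$. The space $\Gamma_\sigma=\Gamma_\sigma^\perp$ is stable under $c(\sigma^\perp)$, but by $(*)$ with $k=3$ it is not stable under $c(V_\CC)$. Hence $\phi(\ext^2\Gamma_\sigma)=\CC\sigma$.

Conversely, suppose that $\phi(\ext^2\Gamma)=\CC\sigma$. For $\gamma\in\Gamma$, the map $x\mapsto c(x)\gamma$ sends the $6$-dimensional space $\sigma^\perp$ to the $4$-dimensional space $\Gamma^\perp$. Thus $\gamma$ is isotropic by Lemma~\ref{lmm:kernel}. It follows that $\Gamma=\Gamma^\perp$, and that $\Gamma$ is stable under $c(\sigma^\perp)$. By $(*)$ the hyperplane $\sigma^\perp$ is degenerate, i.e.~$q(\sigma)=0$. Now $c(\sigma)$ acts nilpotently on $\Gamma$, so $\Gamma\cap\Gamma_\sigma\neq0$. This intersection is stable under $c(\sigma^\perp)$, and $q$ has rank $5$ on $\sigma^\perp$. By $(*)$ with $k=2$ it has dimension $4$.
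\end{proof}

\subsection{The integral structure}\label{subsec:lattice}
Let $\Lambda:=H^3(X;\ZZ)/\Tors$. We will prove the following result.

\begin{prp}\label{prp:lattice}
There is an isomorphism $\Lambda\cong M\oplus M^\vee$, with $M$ free of rank $4$, under which the quadratic form of $B$ is a rational multiple of $(v,\ell)\mapsto\ell(v)$.
\end{prp}

By Remark~\ref{rmk:unique} we may assume that $X=K_n(A)$. Let $N:=H_1(A;\ZZ)$ and $G:=\SL(N)$. Poincar\'e duality identifies $H^3(A;\ZZ)$ with $N$, and $H^2(A;\ZZ)$ with $\ext^2N$, the intersection form becoming the wedge product.

Let $A_0\subset A^{n+1}$ be the kernel of the sum. For $\alpha\in H^k(A;\QQ)$, the class $\sum p_i^*\alpha|_{A_0}$ descends to $A_0/\mathfrak S_{n+1}$. We let $\mu_k(\alpha)$ be its pull-back by the Hilbert--Chow map $X\to A_0/\mathfrak S_{n+1}$. In these terms~\eqref{lattice} is the orthogonal decomposition
\[
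H^2(X;\ZZ)=\mu_2(H^2(A;\ZZ))\oplus\ZZ\xi ,
\]
where $\mu_2$ is an isometry, $2\xi$ is the class of the exceptional divisor, and $q(\xi)=-\delta$.

The map $\mu_3$ is injective. In fact the Hilbert--Chow map has degree $1$ and its target satisfies rational Poincar\'e duality, so pull-back by it is injective. Moreover, in degree $3$ the pull-back of $\sum p_i^*\alpha$ by $z\mapsto(z,z,-2z,0,\ldots,0)$ equals $(1+1-8)\alpha$.

The complex structures on $N_\RR$ which induce the given orientation form a manifold homotopy equivalent to $\mathrm{SO}(4)/\mathrm U(2)\cong S^2$. The group $G$ acts on the corresponding family of tori $N_\RR/N$, and on the family of their generalized Kummers. As the base is simply connected, $G$ acts on $H^*(X;\ZZ)$ by monodromy operators. This action fixes $\xi$ and makes each $\mu_k$ equivariant. Since $G$ is perfect, it preserves $B$ by Remark~\ref{rmk:unique}. Hence $c$ is equivariant as well.

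\begin{proof}[Proof of Proposition~\ref{prp:lattice}]
We have $c(\xi)^2=\delta^2\Id$. The eigenspaces $W_\pm\subset W$ for the eigenvalues $\pm\delta$ are $G$-stable, and they are isotropic because $c(\xi)$ is skew-adjoint. Thus they have dimension $4$, and $B$ puts them in duality. The irreducible representation $N_\QQ$ embeds in $W$ via $\mu_3$, so it is isomorphic to one of $W_\pm$. Changing the sign of $(B,c)$ if necessary, we get $W_+\cong N_\QQ$ and $W_-\cong N_\QQ^\vee$.

Let $e_{ij}\in\End(N)$ be the matrix units for a basis of $N$. For $i\ne j$, the element $u_{ij}:=[1+e_{ij}]-[1]$ of the group ring $\ZZ[G]$ acts as $e_{ij}$ on $N$, and as $-e_{ji}$ on $N^\vee$. If $i,j,k$ are distinct, then $u_{ij}u_{jk}u_{ki}$ acts as $e_{ii}$ on $N$ and as $0$ on $N^\vee$. Hence an element of $\ZZ[G]$ acts on $W$ as the projection onto $W_+$, and therefore
\[
\Lambda=M\oplus M',\qquad M:=\Lambda\cap W_+,\quad M':=\Lambda\cap W_- .
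\]
We also see that $\ZZ[G]\to\End(N)$ is onto, so that every $G$-stable lattice in $N_\QQ$ is a rational multiple of $N$. This applies to $M$ and to the $B$-dual of $M'$. Thus $M\cong N$ as a $G$-module, and a rational multiple of $B$ identifies $M'$ with $M^\vee$.
\end{proof}

\subsection{Half-spinors}\label{subsec:spinors}
We recall the standard model, see~\cite[Ch.~III]{Che} or~\cite[\S2]{vG22}. Let $\Lambda=M\oplus M^\vee$ be as in Proposition~\ref{prp:lattice}. A vector $(v,\ell)$ acts on $\ext^\bullet M_\CC$ by $s\mapsto v\wedge s+\ell\ctr s$. We let $Z_s\subset W_\CC$ be the annihilator of $s$. An isomorphism $\vol\colon\ext^4M\to\ZZ$, which is unique up to sign, defines on $\ext^{ev}M=\ZZ\oplus\ext^2M\oplus\ext^4M$ the unimodular form
\[
{\bf q}^+(\alpha+\eta+\beta):=\vol(\eta\wedge\eta-2\alpha\beta).
\]
The map $[s]\mapsto Z_s$ is an isomorphism from the quadric $\{{\bf q}^+=0\}$ to the family of maximal isotropic subspaces which contains $M_\CC$, and $\CC s$ is the subspace of $\ext^\bullet M_\CC$ killed by $Z_s$. Exchanging a basis vector of $M$ with its dual changes the family. So we may choose the splitting such that this family is ${\bf Q}^+(X)$. Then $S^+(X)=\ext^{ev}M_\CC$, with lattice $\ext^{ev}M$, and ${\bf q}^+_X={\bf q}^+$.

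Let $g$ be an automorphism of $\Lambda$ which preserves ${\bf Q}^+(X)$, and preserves $B$ up to sign. There is an automorphism $\tilde g$ of $\ext^{ev}M$ such that $Z_{\tilde gs}=gZ_s$. In fact, if $g$ is an isometry, it induces an automorphism of the integral Clifford algebra $\End_\ZZ(\ext^\bullet M)$ of $M\oplus M^\vee$ (see~\cite[Ch.~IV, \S2]{Knu}). This is conjugation by some $\tilde g$, which preserves $\ext^{ev}M$ because $g$ preserves the family. Otherwise, compose $g$ with $(v,\ell)\mapsto(v,-\ell)$, which lifts to $\alpha+\eta+\beta\mapsto\alpha-\eta+\beta$.

The action of $\tilde g$ on the quadric is prescribed, so $\tilde g$ is unique up to sign and preserves ${\bf q}^+$ up to sign. Thus the integral structure of $S^+(X)$ and the form $\pm{\bf q}^+_X$ do not depend on the splitting. For the same reason a parallel transport operator $g$ from $X$ to $X'$ induces $\tilde g\colon S^+(X)\to S^+(X')$, well defined up to sign.

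\subsection{Proof of the second main result}

\begin{prp}\label{prp:iota}
There is a rational linear map $\iota\colon V_\CC\to S^+(X)$, unique up to sign, such that $\iota^*{\bf q}^+_X=\pm q$ and $Z_{\iota(\sigma)}=\Gamma_\sigma$ for all non zero isotropic $\sigma$.
\end{prp}
\begin{proof}
Two such maps are injective, and they agree projectively on the quadric $\{q=0\}$. Hence they differ by a factor $\lambda\in\QQ$. Since $\lambda^2=\pm1$, we have $\lambda=\pm1$.

Both conditions are preserved by parallel transport. To prove existence we may therefore take $X=K_n(A)$, with the splitting constructed in Subsection~\ref{subsec:lattice}. Let $y\in\xi^\perp\subset V$. The operator $c(y)$ anticommutes with $c(\xi)$, so it restricts to a skew map from $W_-=M_\QQ^\vee$ to $W_+=M_\QQ$. This is contraction with an element of $\ext^2M_\QQ$. We obtain a non zero equivariant map $\xi^\perp\to\ext^2M_\QQ$.

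On the other hand, the isomorphisms $\xi^\perp\cong\ext^2N_\QQ$ and $N\cong M$ give an equivariant isomorphism $j\colon\xi^\perp\to\ext^2M_\QQ$, and $\vol(j(y)\wedge j(y))=q(y)$ for one choice of $\vol$. Since $\ext^2N_\QQ$ is absolutely irreducible, Schur's lemma gives $r\in\QQ^*$ such that
\[
c(y)\ell=r\,\ell\ctr j(y)\qquad\forall y\in\xi^\perp,\ \ell\in W_- .
\]
Let $\tau\in\ext^4M$ have volume $1$, and set
\begin{equation}\label{iota}
\iota(y+t\xi):=\frac{\delta t}{r}+j(y)+\frac{rt}{2}\,\tau .
\end{equation}
Then ${\bf q}^+(\iota(y+t\xi))=q(y)-\delta t^2=q(y+t\xi)$.

Let $\sigma=y+t\xi\in V_\CC$ be isotropic, with $t\neq0$. The equation
\begin{equation}\label{graph}
\delta t\,v+c(y)\ell=0
\end{equation}
defines a subspace of $W_\CC$ of dimension $4$. Its left hand side is the $W_+$-component of $c(\sigma)(v,\ell)$. It is also $r$ times the degree $1$ component of $v\wedge\iota(\sigma)+\ell\ctr\iota(\sigma)$. Hence both $\Gamma_\sigma$ and $Z_{\iota(\sigma)}$ lie in the subspace~\eqref{graph}. They have dimension $4$, so they coincide. Both are kernels of linear maps of constant rank on $\{q=0\}\setminus\{0\}$, so by continuity they coincide for $t=0$ as well. In particular $H^{2,1}(X)$ is one of the spaces $Z_s$ with $s$ even, and hence $\ext^{ev}M_\CC$ is indeed $S^+(X)$.
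\end{proof}

Let $T^+(X):=\iota(V_\CC)$. This is a rational hyperplane, hence it is defined over $\ZZ$. Item~(1) of Theorem~\ref{thm:second} follows from Proposition~\ref{prp:line} and the equality $Z_{\iota(\sigma)}=\Gamma_\sigma$. If $g$ is a parallel transport operator from $X$ to $X'$, then $\tilde g\circ\iota\circ g^{-1}$ satisfies the conditions of Proposition~\ref{prp:iota} for $X'$. Item~(2) therefore follows from that proposition.\qed

\section{Weil type}\label{sec:weil}

\subsection{Abelian fourfolds of Weil type}\label{subsec:weil}
Let $\KK=\QQ(\sqrt{-D})$ with $D>0$. Let $J$ be an abelian fourfold, with a polarization given by an alternating form $E$ on $H_1(J;\QQ)$. A structure of \emph{Weil type} with field $\KK$ is an element $\Psi\in\End(J)_\QQ$ such that
\[
\Psi^2=-D\Id,\qquad E(\Psi a,\Psi b)=D\,E(a,b),
\]
and such that the two eigenvalues of $\Psi$ on $T_0J$ have equal multiplicities. Then
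\[
H(a,b):=E(a,\Psi b)+\sqrt{-D}\,E(a,b)
\]
is a Hermitian form on the $\KK$-vector space $H_1(J;\QQ)$. The \emph{determinant} is the class of $\det H$ in $\QQ^*/\mathrm{Nm}(\KK^*)$. Isogenies are required to commute with $\Psi$, and to match the polarizations up to a positive rational factor. We need two classical facts, see~\cite[\S5]{vG94}.
\begin{enumerate}
\item[(a)] $H$ has signature $(2,2)$. Non degenerate Hermitian forms over $\KK$ with equal signature and determinant are isometric (Landherr).
\item[(b)] The complex structures on $H_1(J;\RR)$ for which $E$ is a polarization and $\Psi$ is a structure of Weil type form a complex manifold $\cH$ of dimension $4$. The real unitary group $\mathrm U(H)_\RR\cong\mathrm U(2,2)$ acts transitively on $\cH$.
\end{enumerate}

\subsection{Proof of the third main result}
Let $h:=c_1(L)$, $D:=\delta q(h)$ and $\Psi:=c(h)$. Let $\sigma$ span $H^{2,0}(X)$. We have $H_1(J^3(X);\QQ)=W$ and $T_0J^3(X)=W_\CC/\Gamma_\sigma$. Up to a conventional sign, the form $E$ of $\Theta_L$ is $\int_Xa\,b\,h^{2n-3}$. Hence $E=e\,\omega_h$ with $e\in\QQ^*$, by Proposition~\ref{prp:fujiki}.

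\begin{proof}[Proof of Item~(1) of Theorem~\ref{thm:third}]
Since $h\perp\sigma$, the operator $\Psi$ preserves $\Gamma_\sigma$, i.e.~it belongs to $\End(J^3(X))_\QQ$. Equations~\eqref{cliff} and~\eqref{compo} give $\Psi^2=-D\Id$ and $E(\Psi a,\Psi b)=D\,E(a,b)$. Choose $x\in H^{1,1}(X)\cap h^\perp$ with $q(x)\neq0$. Then $c(x)$ induces an automorphism of $W_\CC/\Gamma_\sigma$ which anticommutes with $\Psi$, and hence exchanges its eigenspaces. Thus $\Psi$ is a structure of Weil type. Its Hermitian form is
\[
H(a,b)=e\bigl(D\,B(a,b)+\sqrt{-D}\,B(\Psi a,b)\bigr).
\]
By~\eqref{lattice}, $V$ has an isotropic subspace of dimension $3$, so there is a non zero rational isotropic $y\in h^\perp$. By Lemma~\ref{lmm:kernel}, $\Gamma_y\cap W$ is a $B$-isotropic $\KK$-subspace, of dimension $2$ over $\KK$. The form $H$ vanishes on it. In a suitable basis, the matrix of $H$ therefore has $2\times2$ blocks $\left(\begin{smallmatrix}0&C\\ \ov C^{\,t}&*\end{smallmatrix}\right)$, and $\det H=\mathrm{Nm}(\det C)$.
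\end{proof}

\begin{proof}[Proof of Item~(2) of Theorem~\ref{thm:third}]
By local Torelli, the small deformations $(X_t,L_t)$ of $(X,L)$ are parametrized by their periods $[\sigma_t]$, which fill a neighbourhood of $[\sigma]$ in the $4$-dimensional quadric of $\PP(h^\perp_\CC)$. The data $(W,E,\Psi)$ do not depend on $t$. By Item~(1), $[\sigma_t]\mapsto H^{2,1}(X_t)=\Gamma_{\sigma_t}$ is a continuous map to $\cH$. It is injective by Proposition~\ref{prp:line}. Since the dimensions agree, its image $\Omega\subset\cH$ is open.

The rational points of $\mathrm U(H)_\RR$ are dense. In fact the Cayley transform $u\mapsto(1+u)(1-u)^{-1}$, defined on an open subset of the space of skew-Hermitian operators, preserves rationality, and its image is the dense set of unitary operators without eigenvalue $-1$. By~(b), every orbit of $\mathrm U(H)_\QQ$ in $\cH$ therefore meets $\Omega$.

Now let $J$ be a polarized abelian fourfold of Weil type with field $\KK$ and trivial determinant. By~(a) there is a $\KK$-linear isometry $f\colon H_1(J;\QQ)\to W$. It carries the complex structure of $J$ to a point of $\cH$. After composing $f$ with an element of $\mathrm U(H)_\QQ$, this point lies in $\Omega$. A multiple of $f$ is then the required isogeny $J\to J^3(X_t)$.
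\end{proof}

\begin{proof}[Proof of Item~(3) of Theorem~\ref{thm:third}]
Rescale $\sigma$ so that $\sigma=x_1+ix_2$ with $x_1,x_2$ real and orthonormal. By definition~\cite[Ch.~4]{Huy}, $H^1(\KS(X,L);\QQ)$ is the even Clifford algebra $C^+$ of $(h^\perp,q)$, and $H^{1,0}$ is the $i$-eigenspace of left multiplication by $x_1x_2$.

By~\eqref{cliff}, $c$ defines a homomorphism from the Clifford algebra of $(h^\perp,-\delta q)$ to $\End(W)$. It is injective because that algebra is simple. Rescaling a quadratic form does not change its even Clifford algebra, so we obtain an embedding
\[
\rho\colon C^+\longrightarrow\End(W),\qquad \rho(xy)=-\delta^{-1}c(x)c(y).
\]
The image commutes with $\Psi$. Since $C^+$ and $\End_\KK(W)$ both have dimension $32$ over $\QQ$, the map $\rho$ identifies them. Evaluation on a $\KK$-basis of $W$ then gives an isomorphism $C^+\cong W^{\oplus4}$ of left $C^+$-modules.

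If $a\in H^{2,1}(X)=\Gamma_\sigma$, then $c(x_2)a=i\,c(x_1)a$, and hence $\rho(x_1x_2)a=ia$. By conjugation $\rho(x_1x_2)=-i$ on $H^{1,2}(X)$. Thus our isomorphism maps $H^{1,0}(\KS(X,L))$ onto $H^{2,1}(X)^{\oplus4}$. Lastly, $E$ identifies the pair $(W,H^{2,1}(X))$ with $(H^1(J^3(X);\QQ),H^{1,0}(J^3(X)))$. Hence $\KS(X,L)$ is isogenous to $J^3(X)^4$.
\end{proof}

\end{document}
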